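# Gauge embedding of interacting vector models: a necessary and sufficient condition for equivalence at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the gauge embedding of a massive vector model, with arbitrary local interactions and possible Lorentz violation, produces an equivalent quantum theory. The two models always agree at tree level. If the massless limit has a regular particle spectrum, they agree at all loop orders if and only if they agree at one loop. This happens exactly when the Hessian of the gauge-invariant part of the action is locally congruent to the free wave operator. We solve this condition for nonlinear electrodynamics in four dimensions, where it fails for Born–Infeld and axion couplings. A different splitting of the action gives an equivalent dual in every case.

## I. Introduction

Dual Lagrangians describe one physical system in different variables, and a gauge symmetry present in one of them may be absent from the other. The standard example is the equivalence, found by Deser and Jackiw [1], between the self-dual model [2] and Maxwell–Chern–Simons theory. An equivalence of classical actions need not survive quantization [3,4], so each method of dualization requires its own analysis of loops.

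Two methods have been widely used for vector fields: master actions [1,5] and gauge embedding, also called Noether dualization [6,7]. The latter adds to the action a term quadratic in the field equations. It has been applied to nonlinear mass terms [8] and to higher-derivative models [9]. The dual propagator generally contains a ghost [10]. For quadratic vector actions, Bazeia *et al.* [9] gave a master action, and Dalmazi [11] showed that a shift of variables separates it into the original model and a free wrong-sign gauge field. Quantum equivalence has also been shown in three dimensions with fermionic [5] and scalar [12] matter.

Alves Marques, Felippe, Baêta Scarpelli, Brito and Petrov [13] considered a general Lorentz-violating mass term and a minimal coupling to fermions. They verified the equivalence for tree-level scattering and for the one-loop fermion self-energy. They conjectured that it holds at all orders, suggested a proof by forests, and proposed the method for arbitrary gauge-breaking models.

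In the quantum calculations of Refs. [5,9,11–13], the gauge-invariant part of the action has a field-independent Hessian. The embedding formula needs no such restriction, and without it the ghost interacts. Here we treat this general case. We find a necessary and sufficient condition for quantum equivalence, and we show that the only obstruction arises at one loop. The conjecture of Ref. [13] is true for the models computed there and false for general ones.

The paper is organized as follows. Section II sets up the embedding. Section III treats a field-independent Hessian. Sections IV, V and VI deal with tree level, one loop and all orders. Section VII contains examples, and Section VIII a summary.

## II. Gauge embedding of an interacting model

We work in flat spacetime of dimension $D\geq3$, without assuming Lorentz invariance. *Local* means a formal power series in the fields, with constant coefficients and finitely many derivatives in each term. A dot between fields includes integration over spacetime, and $\dagger$ denotes the corresponding adjoint.

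Consider a vector field $f_\mu$ and bosonic or fermionic matter $\psi$, with a real local action

$$
S[f,\psi]=S_0[f,\psi]+V[f,\psi]. \tag{1}
$$

Define $K_0=\delta S_0[A,\psi]/\delta A$ and the Hessian $H=\delta K_0/\delta A$. We require $K_0$ to be invariant under $\delta A_\mu=\partial_\mu\eta$ at fixed $\psi$, that is, $H\,\partial\eta=0$. Thus $S_0$ may contain Chern–Simons terms, couplings $-J[\psi]\cdot A$, and any function of $F_{\mu\nu}$, $\psi$ and their derivatives. At zero fields $H$ reduces to the massless wave operator $\mathcal O_0$, which we take to have rank $D-1$ at generic momentum.

The part of $V$ that is quadratic in $f$ and independent of $\psi$ is $\frac12 f\cdot Nf$, with $N=\mu^2M$ constant and invertible. Otherwise $V$ is arbitrary. Sources for $f$ and $\psi$, and all counterterms, are included in $V$ and treated as vertices.

Introduce the master action

$$
S_M[A,f,\psi]=S_0[A,\psi]+K_0[A,\psi]\cdot(f-A)+V[f,\psi]. \tag{2}
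$$

It is invariant under $\delta A=\partial\eta$ at fixed $f$ and $\psi$. The field $f$ is auxiliary, since its equation can be solved by iteration starting from $f=-N^{-1}K_0$. Eliminating it gives the local, gauge-invariant dual

$$
S_D[A,\psi]=S_0-K_0\cdot A+\operatorname*{ext}_f\big(V[f,\psi]+K_0\cdot f\big). \tag{3}
$$

For $V=\frac12f\cdot Nf$ this is the Noether dual of Refs. [7,13],

$$
S_D=S-\tfrac12K\cdot N^{-1}K,\qquad K=\frac{\delta S[A,\psi]}{\delta A}=K_0+NA. \tag{4}
$$

By Green functions of $f$ in the dual model we mean those generated by the source contained in $V$.

We assume a dimensional regularization with the usual properties [14]. Integrals are linear and shift invariant, and they vanish when the integrand is polynomial in a loop momentum. Hence auxiliary fields may be replaced by their classical values. Also, a local change of variables that begins with the identity has unit Jacobian and can be performed in the functional integral [15]. The continuation of an action away from $D$ dimensions is fixed only up to evanescent terms, which change a one-loop proper vertex by a local term.

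Now set $B=A-f$ and $\Phi=(f,\psi)$. Taylor's formula turns (2) into

$$
S_M=S[\Phi]+S_{\rm gh}[B;\Phi], \tag{5}
$$

where

$$
\begin{aligned}
S_{\rm gh}&=S_0[f+B,\psi]-S_0[f,\psi]-K_0[f+B,\psi]\cdot B\\
&=-\int_0^1d\tau\,\tau\,B\cdot H[f+\tau B,\psi]\,B .
\end{aligned} \tag{6}
$$

The gauge symmetry now acts only on $B$. The conditions on $\partial^\mu A_\mu$ and on $\partial^\mu B_\mu$ both have Faddeev–Popov operator $\Box$, so either may be used to fix it. The dual generating functional is therefore

$$
Z_D=\int D\Phi\;e^{iS[\Phi]+i\Gamma_{\rm gh}[\Phi]},\qquad
e^{i\Gamma_{\rm gh}[\Phi]}=\int DB\;e^{iS_{\rm gh}[B;\Phi]}, \tag{7}
$$

with gauge fixing understood. We shall compare four statements.

* **(A)** The one-loop Green functions of $f$ and $\psi$ in the two models can be made equal by local counterterms.
* **(B)** There is a local operator $R[A,\psi]$, equal to $1$ at zero fields, such that
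$$
H[A,\psi]=R^\dagger\,\mathcal O_0\,R. \tag{8}
$$
* **(C)** There is a local substitution $B=B'+Z[B',\Phi]$ such that $S_{\rm gh}[B;\Phi]=S_{\rm gh}[B';0]$. Here $Z$ is gauge invariant, at least quadratic in the fields, and zero at $\Phi=0$.
* **(D)** For a suitable choice of evanescent terms in $S_D$, all off-shell Green functions of $f$ and $\psi$ coincide at every loop order.

## III. Propagators and vertices for a constant Hessian

We begin with $H=\mathcal O_0$. Terms of $S_0$ that are at most linear in $A$ can be moved into $V$ without changing (2), so we take $S_0=\frac12A\cdot\mathcal O_0A$. Then

$$
S_M=S[f,\psi]-\tfrac12B\cdot\mathcal O_0B. \tag{9}
$$

This is the separation used in Ref. [11], and it holds for any $V$. The functional $\Gamma_{\rm gh}$ is constant, so (D) follows.

The diagrammatic form of (9) is the sum over forests anticipated in Ref. [13]. The wave operators of the two models are $\mathcal O=\mathcal O_0+N$ and $\mathcal O_D=-\mathcal O_0N^{-1}\mathcal O$. With $T=-N^{-1}\mathcal O_0$, we have in any gauge

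$$
\mathcal O^{-1}=N^{-1}+T\,\mathcal O_D^{-1}\,T^\dagger. \tag{10}
$$

Indeed, $\mathcal O_D\mathcal O^{-1}=T^\dagger$ and $T\mathcal O^{-1}=\mathcal O^{-1}-N^{-1}$, while $T$ annihilates pure gauges.

Insert (10) in every vector line of a graph of the massive model. The result is a sum over the subsets of lines that carry the contact term $N^{-1}$. If a subset contains a cycle, the integrand is polynomial in the momentum of that cycle, and the term vanishes. The remaining subsets are forests. Each tree, with $TA$ on its free vector legs, is a vertex of (3), because the extremum in (3) is the sum of these trees. For a coupling $-J\cdot f$ no cycle can occur, so for the models of Ref. [13] the identity holds already between integrands.

Renormalization is included, because the counterterms belong to $V$. For example, the counterterm $\frac12\delta Z\,f\cdot\mathcal O_0f$ of massive QED gives

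$$
S_D=S_\psi-\tfrac12A\cdot\mathcal O_0A-\tfrac12(\mathcal O_0A-J)\cdot(N+\delta Z\,\mathcal O_0)^{-1}(\mathcal O_0A-J), \tag{11}
$$

where $S_\psi$ is the fermion action. The expansion in $\delta Z$ contains infinitely many local operators but no new parameter.

Every model (1) can be brought to the case of this section by moving all its interactions into $V$. Thus an equivalent dual always exists, although it is generally an infinite series. It need not coincide with the closed expression (4), so we now return to a general $S_0$.

## IV. Tree-level equivalence

By (6), $S_{\rm gh}$ is at least quadratic in $B$. Hence $B=0$ solves its field equation for every $\Phi$, and $S_{\rm gh}$ vanishes there. The tree-level Green functions of $f$ and $\psi$ are therefore the same in both models, whatever $S_0$ and $V$ may be.

The first possible difference is

$$
\Gamma_{\rm gh}^{(1)}[\Phi]=\frac i2\operatorname{Tr}\ln H[\Phi], \tag{12}
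$$

with gauge fixing included. By (7), this is the difference between the one-loop effective actions for $\Phi$. Statement (A) thus says that (12) is local. In particular, (D) implies (A).

## V. Equivalence at one loop

To show that (A) implies (B), we need a hypothesis on the massless theory. Since $\mathcal O_0(k)$ is transverse, its adjugate is $\Delta(k)k_\mu k_\nu$, with $\Delta$ a polynomial. We call $\mathcal O_0$ *regular* if the following hold.

1. The homogeneous part of $\Delta$ of highest degree does not vanish for $\mathbf k=0$, $k_0\neq0$, or for $k_0=0$ and real $\mathbf k\neq0$.
2. For real $\mathbf k\neq0$, the zeros of $\Delta$ in $k_0$ are real and nonzero. For almost every $\mathbf k$, the propagator between conserved currents has only simple poles, with the residues of positive-norm particles.

By *modes* we mean the positive-energy plane waves belonging to these poles. Their energies grow linearly at large $|\mathbf k|$. Examples are the Maxwell operator, for which $\Delta\propto(k^2)^{D-2}$, and the Chern–Simons and Maxwell–Chern–Simons operators in $D=3$. In $D=4$ one may add a small CPT-even term [16], or a Carroll–Field–Jackiw term with a purely spacelike vector [17].

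We first characterize the vertices that vanish on modes. The corresponding principle is familiar for consistent deformations [18], and we prove the version needed here. Let $\mathcal P$ be the space of polynomial vectors $t^\mu(k)$ with $t^\mu k_\mu=0$. Let $\mathcal I\subset\mathcal P$ consist of the vectors $y\,\mathcal O_0$ with $y$ polynomial.

Suppose that $t\in\mathcal P$ vanishes on all modes, and solve $y\,\mathcal O_0=t$ with $y$ rational. In the gauge $y_\alpha=0$ the determinant of this system is $\Delta k_\alpha^2$. The two-form $G=k\wedge y$ does not depend on $\alpha$, so its denominator divides $\Delta$.

Let $\Delta_1$ be an irreducible factor of $\Delta$. Its highest-degree part has real nonzero roots $k_0$, and these change sign when $\mathbf k$ is reversed. Hence $\Delta_1$ vanishes on an open piece of a positive-energy mass shell. There $G$ has at most a simple pole. Its residue is linear in the values of $t$ on the modes, and so is zero. It follows that $\Delta_1$ does not occur in the denominator, and $G$ is a polynomial.

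Since $k\wedge G=0$ and $D\geq3$, exactness of the Koszul complex [19] gives $G=k\wedge y'$ with $y'$ polynomial. Then $y-y'$ is proportional to $k$, and $t=y'\mathcal O_0$. Thus *an element of $\mathcal P$ that vanishes on all modes lies in $\mathcal I$.*

Now consider a symmetric, transverse, local operator

$$
H'=\mathcal O_0+U_n+U_{n+1}+\cdots,\qquad n\geq1, \tag{13}
$$

where $U_m$ has degree $m$ in $\Phi$. In the vertex $B\cdot U_nB$, let $k_1,k_2$ be the momenta of the $B$ legs and $p_1,\dots,p_n$ those of the background legs. Eliminate $p_n$ through

$$
q\equiv k_1+k_2=p_1+\cdots+p_n .
$$

The remaining momenta are independent, and the coefficient of each monomial in $p_1,\dots,p_{n-1}$ belongs to $\mathcal P\otimes\mathcal P$. Let $\mathcal M$ be the vertex evaluated on two modes. There are two cases.

*Suppose that $\mathcal M$ vanishes identically.* Evaluation on modes is injective on $\mathcal P/\mathcal I$, so each coefficient lies in $\mathcal I\otimes\mathcal P+\mathcal P\otimes\mathcal I$. After symmetrizing and taking the real part, we obtain

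$$
U_n=\mathcal O_0X+X^\dagger\mathcal O_0,\qquad X\,\partial\eta=0, \tag{14}
$$

with $X$ local and of degree $n$. The operator $(1+X^\dagger)^{-1}H'(1+X)^{-1}$ again has the form (13), now starting at degree $n+1$. The substitution $B\to(1+X)^{-1}B$ is local and commutes with gauge transformations. It therefore changes the determinant at most by a local term.

*Suppose that $\mathcal M$ does not vanish identically.* At degree $2n$, $\operatorname{Tr}\ln H'$ consists of a tadpole of $U_{2n}$, which is local, and a bubble with two vertices $U_n$. Choose $n$ background legs for which $\mathcal M\neq0$. Evaluate the bubble on these legs and their complex conjugates.

For each distribution of the $2n$ legs between the two vertices, the momentum through the bubble is

$$
\sum_{i=1}^n\epsilon_ip_i=\epsilon_nq+\sum_{i<n}(\epsilon_i-\epsilon_n)p_i,\qquad \epsilon_i\in\{0,\pm1\}. \tag{15}
$$

The choice $\epsilon=0$ has no absorptive part. Keep $q$ and the energies bounded, and give $p_1,\dots,p_{n-1}$ large generic spatial components. Then every nonconstant $\epsilon$ gives a channel below the two-particle threshold. Also, $\mathcal M$ remains nonzero, since it is polynomial in these components.

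Only $\epsilon=\pm(1,\dots,1)$ contributes. By the cutting rule [20], the absorptive part for $q_0>0$ is a nonzero constant times

$$
\sum_{\rm modes}\int\frac{d^{D-1}k_1}{2\omega_1}\,\frac{d^{D-1}k_2}{2\omega_2}\;\delta^D(q-k_1-k_2)\,|\mathcal M|^2. \tag{16}
$$

The wrong signs of the two ghost propagators cancel. Fermionic background legs affect only the overall sign, because a single channel is open. The quantity (16) is nonzero for some $q$ and vanishes in the open region below threshold. Hence the bubble is not a polynomial, and the determinant is not local.

We apply this alternative repeatedly, starting from $H'=H$. If (A) holds, the second case never occurs. The product of the successive factors $1+X$ is then a well-defined formal series $R$, since their degrees increase, and it satisfies (8). Therefore *(A) implies (B) whenever $\mathcal O_0$ is regular.*

## VI. Equivalence at all loop orders

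Condition (B) refers only to the quadratic ghost action, whereas (6) can contain arbitrarily many powers of $B$. We now show that (B) controls all of them. Regularity of $\mathcal O_0$ is not needed in this section.

Let $H_\tau$ and $R_\tau$ denote $H$ and $R$ at $(f+\tau B,\psi)$, and put $u_\tau=H_\tau B$. The first line of (6) gives

$$
\frac{\delta S_{\rm gh}}{\delta B}=-u_1. \tag{17}
$$

For any variation of the arguments of $H$, Eq. (8) implies

$$
B\cdot(\delta H_\tau)B=2(\delta R_\tau B)\cdot\mathcal O_0R_\tau B=2\big(R_\tau^{-1}\delta R_\tau B\big)\cdot u_\tau. \tag{18}
$$

The essential point is that $H$ is a Hessian, so its derivative is totally symmetric. Let $\delta_\xi$ denote variation of the vector argument in the direction $\xi$. Then

$$
\xi\cdot\frac{du_\tau}{d\tau}=\xi\cdot(\delta_BH_\tau)B=B\cdot(\delta_\xi H_\tau)B=(Q_\tau\xi)\cdot u_\tau, \tag{19}
$$

where $Q_\tau\xi=2R_\tau^{-1}(\delta_\xi R_\tau)B$. Thus $u_\tau$ obeys the linear equation $du_\tau/d\tau=Q_\tau^\dagger u_\tau$.

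The operator $Q_\tau$ is local and contains at least one factor of $B$. Iteration from $\tau=1$ therefore terminates at each degree in the fields, and it gives

$$
u_\tau=E_\tau u_1 \tag{20}
$$

with $E_\tau$ local. This is a field-theoretic analogue of the classical fact that the null directions of a Hessian of constant rank integrate to affine spaces [21].

Now vary $\Phi$ at fixed $B$ in the second line of (6). Equations (17), (18) and (20) yield

$$
\delta_\Phi S_{\rm gh}=Y\cdot\frac{\delta S_{\rm gh}}{\delta B},\qquad
Y=2\int_0^1d\tau\,\tau\,E_\tau^\dagger R_\tau^{-1}(\delta_\Phi R_\tau)B. \tag{21}
$$

The vector $Y$ is local, linear in $\delta\Phi$, and of degree at least one in $B$.

We may choose $Y$ invariant under $\delta B=\partial\eta$. Integration by parts turns (21) into an identity between local functions,

$$
\frac{\delta S_{\rm gh}}{\delta\Phi^i(x)}=\sum_\alpha Y^\alpha_{i\mu}(x)\,\partial_\alpha\frac{\delta S_{\rm gh}}{\delta B_\mu(x)}, \tag{22}
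$$

where $\alpha$ is a multi-index. Both variational derivatives are gauge invariant. The derivatives of $B$ at $x$ split into derivatives of its field strength and the symmetrized combinations $\partial_{(\mu_1}\cdots\partial_{\mu_r}B_{\nu)}$, $r\geq0$. A gauge transformation sets the latter to zero at $x$, to any finite order. Hence (22) remains true when they are set to zero in $Y^\alpha_{i\mu}$, and this makes $Y$ invariant.

Following Moser's deformation argument [22], we integrate (21) along the path $s\Phi$. Define $B_s$ by

$$
\frac{dB_s}{ds}=-Y[B_s,\,s\Phi;\;\delta\Phi=\Phi],\qquad B_0=B'. \tag{23}
$$

The right side contains at least one factor of $\Phi$, so iteration gives a unique local solution. Moreover, $B_s-B'$ is gauge invariant and at least quadratic in the fields. By (21), $S_{\rm gh}[B_s;s\Phi]$ does not depend on $s$. Thus $B=B_1$ satisfies $S_{\rm gh}[B;\Phi]=S_{\rm gh}[B';0]$, which is (C).

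Finally, (C) puts the master action in the form

$$
S_M=S[\Phi]+S_{\rm gh}\big[B'(B,\Phi);0\big]. \tag{24}
$$

Continue $S$, $S_{\rm gh}[\,\cdot\,;0]$ and the map $B'$ away from $D$ dimensions, preserving gauge invariance and using one continuation of $\mathcal O_0$ throughout. The field $f$ remains auxiliary, so this defines a continuation of $S_D$. In (7) we may fix the gauge with $\partial^\mu B'_\mu$, whose Faddeev–Popov operator is again $\Box$. Changing variables from $B$ to $B'$ then shows that $\Gamma_{\rm gh}$ is independent of $\Phi$. This proves (D). The sources and counterterms in $V$ are unaffected, so the equality also holds for renormalized Green functions.

Together with Sections IV and V, this establishes our main result.

> *For every model (1), the gauge embedding is exact at tree level, and* (B) ⇒ (C) ⇒ (D) ⇒ (A). *If $\mathcal O_0$ is regular, the four statements are equivalent. In particular, equivalence at one loop implies equivalence at all loop orders.*

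## VII. Solving the condition in three and four dimensions

Condition (B) is weaker than $H=\mathcal O_0$. For example, let $S_0=\frac12A\cdot\mathcal O_0A+\Omega[\mathcal O_0A,\psi]$, with $\Omega$ at least cubic. Then $H=\mathcal O_0+\mathcal O_0\Omega''\mathcal O_0$, and (8) holds with $R=(1+\Omega''\mathcal O_0)^{1/2}$.

If $\mathcal O_0$ is the pure Chern–Simons operator in $D=3$, there are no modes. The first case of Section V then occurs at every step. Thus *the embedding of the self-dual model is exact at all orders for every choice of $S_0$ with this kinetic term.*

In $D=4$, consider

$$
S_0=\int d^4x\,\Big[-\tfrac14F_{\mu\nu}F^{\mu\nu}+W(F,\varphi)\Big]+S_1[A,\psi]. \tag{25}
$$

Here $S_1$ is at most linear in $A$. The function $W$ is a power series, beginning at cubic order, in $F_{\mu\nu}$ and undifferentiated bosonic fields $\varphi$. Its coefficients are arbitrary constant tensors. If $W$ is at most linear in $F$, then $H=\mathcal O_0$ and Section III applies.

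Otherwise, take the terms of lowest degree $n+2$ among those at least quadratic in $F$. Let $w\neq0$ be their symmetric multilinear form. It determines $U_n$, and we show that $\mathcal M=0$ would force $w=0$.

For a component of $w$ containing a $\varphi$ leg, use that leg to conserve momentum. All the field strengths can then be varied independently. Field strengths of modes span the space of two-forms, so this component vanishes.

For the component containing only field strengths, write the two modes as $F_1$ and $k_2\wedge e_2$. The last background leg is proportional to $(k_1+k_2-\sum_{i<n}p_i)\wedge e$. Rescale $k_2$ and extract the term quadratic in the scale. Since the other legs span all two-forms, we find

$$
\chi(k\wedge e_2,\,k\wedge e)=0,\qquad \chi\equiv w(\,\cdot\,,\,\cdot\,,G_1,\dots,G_n), \tag{26}
$$

for arbitrary two-forms $G_i$, null $k$, and $e_2,e$ orthogonal to $k$.

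In spinor notation $k=\lambda\tilde\lambda$, and the arguments in (26) span $\lambda\lambda$ and $\tilde\lambda\tilde\lambda$. Equation (26) therefore removes the $(2,0)$, $(1,1)$ and $(0,2)$ parts of the symmetric form $\chi$. Only the two scalars remain, so as an operator on two-forms $\chi=a+b\,{*}$, with $a,b$ real.

Fix $G_2,\dots,G_n$. The symmetry of $w$ gives, for all $F$ and $G_1$,

$$
\big(a(G_1)+b(G_1)\,{*}\big)F=\big(a(F)+b(F)\,{*}\big)G_1. \tag{27}
$$

Because ${*}^2=-1$, the operator on the left is invertible unless it is zero. If it were invertible, every two-form would lie in the span of $G_1$ and ${*}G_1$, which is impossible. Hence $w=0$, a contradiction.

Thus *the dual of a model with invariant part (25) is quantum equivalent to it if and only if $W$ is at most linear in $F$.* In particular, the Noether duals (4) of massive Born–Infeld and Euler–Heisenberg electrodynamics fail at one loop. So do those with axion or dilaton couplings.

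The failure can be seen on shell. Take a pseudoscalar of mass $m<2\mu$ with free action $S_\varphi$, together with $W=-\frac g4\varphi F_{\mu\nu}\tilde F^{\mu\nu}$ and a Proca mass $\mu$. Equation (4) gives

$$
S_D=S_\varphi+\int d^4x\Big[\tfrac14F^2+\tfrac g4\varphi F\tilde F-\frac1{2\mu^2}\Big(\partial_\mu\big(F^{\mu\nu}+g\varphi\tilde F^{\mu\nu}\big)\Big)^2\Big]. \tag{28}
$$

In the massive model $\varphi$ is stable, because of the symmetry $f\to-f$ and the two-particle threshold. In (28) it decays into two massless ghosts. The last term does not contribute to this amplitude at order $g$, since $\partial_\mu F^{\mu\nu}=0$ on the massless modes. The width is therefore the usual two-photon one,

$$
\Gamma_\varphi=\frac{g^2m^3}{64\pi}+O(g^4). \tag{29}
$$

For a fixed background $\varphi=v_\mu x^\mu$, the same coupling is a Carroll–Field–Jackiw term, and the duality is exact. It is lost when that background becomes dynamical. It is restored by assigning the coupling to $V$ and using (3).

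## VIII. Summary

For an arbitrary local interaction, the gauge embedding adds to a massive vector model a wrong-sign gauge field with action (6). This field never affects the tree-level Green functions of the original fields. For a regular massless wave operator, it decouples at all loop orders exactly when its one-loop determinant is local, or equivalently when (8) holds. This settles the all-order question of Ref. [13]. It also relates the duality to the equivalence theorem [15], through the substitution (23).

The results are perturbative and refer to flat spacetime. Even when the ghost decouples, it remains in the spectrum of the dual model if $\mathcal O_0$ has modes. We have not proved the necessity of (8) for nonregular operators, such as the timelike Carroll–Field–Jackiw operator. The separation (9) applies equally to higher-spin fields with an invertible algebraic mass term, and it would be interesting to extend the necessary condition to them.
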